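\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\renewcommand{\kappa}{\varkappa}
\newcommand{\rd}{{\rm d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\mF}{\mathfrak{F}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\wN}{\widetilde{N}}
\newcommand{\wP}{\widetilde{\Phi}}
\newcommand{\epr}{\hfill$\square$\par\medskip}

\begin{document}

\title[Adaptive lower bounds: a short proof]
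{Lower bounds for adaptive estimation of the $\bL_2$-norm of a probability density: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{62G05, 62G20}

\keywords{estimation of functionals, adaptive estimation, anisotropic Nikolskii class, constrained risk inequality}

\begin{abstract}
Cleanthous, Georgiadis and Lepski proved that no estimator of the $\bL_2$-norm of a density on $\bR^d$ is rate-optimal on all anisotropic Nikolskii classes at once. They found the unavoidable logarithmic loss in two regimes, by means of a lower bound valid for an arbitrary functional. We give a short, self-contained proof of these results. The general bound follows from a covariance identity and the Cauchy--Schwarz inequality, under fewer assumptions and with the constant $4$ in place of $107/(144e)$. The two regimes are treated by one family of densities, tuned by one scalar equation. The outcome is an inequality between two risks that holds for every sample size.
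\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\ldots,X_n$ be independent observations in a measure space $(\cX,\nu)$ with common density $f$. We wish to estimate $\Phi(f)$, where $\Phi$ is a real functional defined on a set $\mF$ of probability densities. For an estimator $\wP$ and a class $\bF\subset\mF$ put
$$
\cR_n[\wP,\bF]=\sup_{f\in\bF}\Big(\bE_f\big[\wP-\Phi(f)\big]^2\Big)^{1/2},
\qquad
\phi_n(\bF)=\inf_{\wP}\cR_n[\wP,\bF].
$$
Our main example is $\Phi(f)=\|f\|_2$ on $\bR^d$ with Lebesgue measure. Its estimators are denoted by $\wN$.

\subsection{Minimax setting}

Let $\Delta_{u,l}G(x)=G(x+ue_l)-G(x)$, where $e_l$ is the $l$-th coordinate vector, and let $\Delta^k_{u,l}$ be the $k$-th iterate of this operator.

\begin{definition}
\label{def:class}
Let $\theta=(\vec\beta,\vec r,q)\in(0,\infty)^d\times[1,\infty]^d\times[2,\infty]$ and $\vartheta=(\theta,\vec L,Q)$, where $\vec L\in(0,\infty)^d$ and $Q>0$. The class $\cF_\vartheta$ consists of the probability densities $f$ on $\bR^d$ such that $\|f\|_q\leq Q$ and, for each $l=1,\ldots,d$ and some integer $k_l>\beta_l$,
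$$
\|f\|_{r_l}\leq L_l,\qquad \big\|\Delta^{k_l}_{u,l}f\big\|_{r_l}\leq L_l|u|^{\beta_l},\quad\forall u\in\bR.
$$
\end{definition}

Thus $\cF_\vartheta$ is the set of densities in the intersection of a Nikolskii ball and an $\bL_q$-ball. We take $L_l\geq1$ whenever $r_l=1$, since the class is empty otherwise. For $s\in[1,\infty]$ set
$$
\tau(s)=1-\sum_{l=1}^d\frac1{\beta_l}\Big(\frac1{r_l}-\frac1s\Big).
$$
The two regimes of interest are
$$
\Theta'=\{\theta:\ \tau(2)\geq1,\ \tau(1)>2\},\qquad
\Theta''=\{\theta:\ \tau(2)<1,\ \tau(q)<0\}.
$$
\citet{GLa} obtained the minimax lower bound $n^{-\mz(\theta)}$, assuming $q\geq\max_l r_l$, and \citet{GLb} matched it under further restrictions on $\vec r$ and $q$. In both regimes their exponent is a value of the same expression:
\begin{equation}
\label{eq:exponent}
\mz_s=\frac{1-2/s}{2-2/s-\tau(s)},\qquad
\mz(\theta)=
\begin{cases}
\mz_1=1/\tau(1),&\theta\in\Theta';\\
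\mz_q,&\theta\in\Theta''.
\end{cases}
\end{equation}
We take (\ref{eq:exponent}) as the definition of $\mz(\theta)$. The results just mentioned are not used in our proofs.

\subsection{Adaptive setting}

A sequence of estimators $\wN_n$ is \emph{optimally adaptive} over a collection of classes if $\cR_n[\wN_n,\cF_\vartheta]=O(\phi_n(\cF_\vartheta))$ for each class in the collection. \citet{CGL1}, referred to as CGL below, proved that no such sequence exists for the classes of Definition~\ref{def:class}. More precisely, they showed that good performance on a class with a faster rate forces a risk of order at least
$$
\big(\sqrt{\ln n}\big/n\big)^{\mz(\theta)}
$$
on $\cF_\vartheta$. Estimators attaining this order are constructed in \citet{CGL2}. We cite the statements of CGL by their numbers in the arXiv version of May 2024.

\subsection{Aims and plan of the paper}

We reprove the nonexistence theorem of CGL together with the quantitative results behind it, namely their Propositions 1 and 2 and their Theorem 2. The argument is simplified in two places.

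\smallskip

$\mathbf{1^0.}$ For their general lower bound, CGL replace the perturbed densities by unnormalized exponential approximations. They control the error by two lemmas, one of them based on Bernstein's inequality, and then estimate a truncated likelihood ratio in two separate cases. We work with the true likelihood ratio. By the identity (\ref{eq:identity}), the term that normalizes the densities enters its second moment with a favorable sign and can be dropped. All of the steps just listed then disappear.

\smallskip

$\mathbf{2^0.}$ For the $\bL_2$-norm, CGL use a different null density and a different list of parameters in each regime, and they import two lemmas on Nikolskii classes. We use a single plateau of volume $V$ and height of order $V^{-1/s}$. The two regimes are the values $s=1$ and $s=q$, and the class constraints follow from one bound on finite differences.

\smallskip

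Section~\ref{sec:norm} states the results on the $\bL_2$-norm and discusses earlier work. Section~\ref{sec:generic} deals with an arbitrary functional and with adaptive rates. Everything rests on Lemma~\ref{lem:generic} and Proposition~\ref{prop:main}, which are proved in Section~\ref{sec:proofs}. Nonexistence also requires a minimax upper bound on two classes. CGL quote it from the literature; the Appendix proves the case we need.

\section{Nonexistence of optimally adaptive estimators of the $\bL_2$-norm}
\label{sec:norm}

\begin{theorem}[CGL]
\label{th:main}
There is no optimally adaptive estimator of $\|f\|_2$ over the collection of all classes $\cF_\vartheta$. The same is true for the subcollection with $\theta\in\Theta'$ and for the subcollection with $\theta\in\Theta''$.
\end{theorem}

The theorem comes from comparing two classes $\cF_\vartheta$ and $\cF_{\vartheta'}$. The parameters of the second class carry primes, while $\tau(\cdot)$ and $\mz_s$ always refer to the first. As in CGL, put
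$$
\varrho=\sum_{l=1}^d\Big[\frac1{\beta_l}\Big(\frac1{r_l}-\frac1q\Big)\Big]\wedge
\Big[\frac1{\beta'_l}\Big(\frac1{r'_l}-\frac1{q'}\Big)\Big].
$$
We consider two choices of $s$.
\begin{itemize}
\item[(I)] $s=1$, and $\vartheta,\vartheta'$ are arbitrary.
\item[(II)] $s=q$, and $\tau(q)<0$, $\varrho\geq1$, $q'\leq q$, $\max_l(r_l\vee r'_l)\leq q$.
\end{itemize}

\begin{proposition}
\label{prop:main}
Under {\rm(I)} or {\rm(II)} there is $c_1=c_1(\vartheta,\vartheta')>0$ such that, for all $n\geq1$, all $0<t\leq n^2$ and every estimator $\wN$,
\begin{equation}
\label{eq:main}
\cR_n[\wN,\cF_\vartheta]+e^{t}\,\cR_n[\wN,\cF_{\vartheta'}]\geq c_1\big(\sqrt t/n\big)^{\mz_s}.
\end{equation}
\end{proposition}

\begin{corollary}
\label{cor:log}
Under {\rm(I)} or {\rm(II)}, for every $\alpha>\mz_s$,
\begin{equation}
\label{eq:log}
\liminf_{n\to\infty}\inf_{\wN}\Big\{n^{2\alpha}\cR^2_n[\wN,\cF_{\vartheta'}]
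+\Big(\frac{\sqrt{\ln n}}{n}\Big)^{-2\mz_s}\cR^2_n[\wN,\cF_\vartheta]\Big\}>0.
\end{equation}
If moreover $\phi_n(\cF_\vartheta)=O(n^{-\mz_s})$ and $\phi_n(\cF_{\vartheta'})=O(n^{-\mz'})$ with $\mz'>\mz_s>0$, then
\begin{equation}
\label{eq:nonex}
\lim_{n\to\infty}\inf_{\wN}\max_{\cF\in\{\cF_\vartheta,\cF_{\vartheta'}\}}\phi_n^{-1}(\cF)\,\cR_n[\wN,\cF]=\infty.
\end{equation}
\end{corollary}

\paragraph*{Proof of Corollary \ref{cor:log}}
Let $\psi_n=(\sqrt{\ln n}/n)^{\mz_s}$. Take $t=(\alpha-\mz_s)\ln n$ in (\ref{eq:main}) and divide by $\psi_n$. For large $n$ we have $t\leq n^2$ and $e^t/\psi_n\leq n^\alpha$, so that
$$
\psi_n^{-1}\cR_n[\wN,\cF_\vartheta]+n^{\alpha}\cR_n[\wN,\cF_{\vartheta'}]\geq c_1(\alpha-\mz_s)^{\mz_s/2}.
$$
This gives (\ref{eq:log}). For (\ref{eq:nonex}), choose $\alpha\in(\mz_s,\mz')$ and note that both $\psi_n^{-1}\phi_n(\cF_\vartheta)$ and $n^\alpha\phi_n(\cF_{\vartheta'})$ tend to zero.
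\epr

\paragraph*{Proof of Theorem \ref{th:main}}
Let $0<b<b'<d$. Take $\beta_l=b$, $\beta'_l=b'$, $q=q'=\infty$, and all radii equal to one. If all $r_l=r'_l=\infty$, then $\theta,\theta'\in\Theta'$ and we use (I). If all $r_l=r'_l=1$, then $\theta,\theta'\in\Theta''$ and $\varrho=d/b'>1$, so we may use (II). In both cases $\mz_s=b/(b+d)$. Lemma~\ref{lem:upper} in the Appendix supplies the upper bounds required for (\ref{eq:nonex}), with $\mz'=b'/(b'+d)$.
\epr

\begin{remark}
\label{rem:compare}
Case {\rm(I)} of (\ref{eq:log}) contains Proposition 1 of CGL, where $\theta,\theta'\in\Theta'$ and $\mz(\theta)<\alpha<\mz(\theta')$. Case {\rm(II)} gives their Proposition 2, where $\theta,\theta'\in\Theta''$, $\varrho\geq1$, $q'\leq q$ and $\mz(\theta)<\alpha<\mz(\theta')$.

The last condition in {\rm(II)} follows from the convention that $q\geq\max_lr_l$ in every class. This convention is in force in \citet{GLa}. CGL do not repeat it in the statement of their Proposition 2, but they use it in the proof, and it cannot be omitted. Indeed, let
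$$
d=3,\quad \vec r=\vec r\,'=(1,1,\infty),\quad \beta_l=\tfrac14,\quad\beta'_l=\tfrac13,\quad q=q'=\tfrac94.
$$
Then $\theta,\theta'\in\Theta''$, $\varrho=14/9$, $\mz(\theta)=1/25$ and $\mz(\theta')=1/19$. Yet by Lemma~\ref{lem:upper} a single estimator has risk $O(n^{-1/13})$ on both classes.
\end{remark}

\paragraph*{Earlier work}
The failure of optimal adaptation for quadratic functionals was discovered by \citet{ELa,ELb}. See \citet{MTR} for other integral functionals of a density on $[0,1]$. The standard tool is the constrained risk inequality of \citet{BL}, which \citet{CL} extended to pairs of mixtures. Step $\mathbf{2^0}$ in the proof of Lemma~\ref{lem:generic} is the argument of \citet{DR} for that inequality, applied to a mixture. Random signs, restriction of the prior to a good event, and the computation of a second moment with two independent draws from the prior are classical devices of Ingster; see \citet{IS}.

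The bounds on $[0,1]$ do not give (\ref{eq:log}). Near a fixed null density, an orthogonal perturbation of size $\varepsilon$ changes the norm by $O(\varepsilon^2)$ only. On $\bR^d$ one needs a null density that itself has norm $O(\varepsilon)$ and lies in $\cF_{\vartheta'}$. The ingredients for this (a plateau, oscillating bumps and a thinly spread remainder) and the condition $\varrho\geq1$ are taken from CGL, who build on \citet{GL14,GLa}. We know of no other proof of their results. Our contribution consists of the simplifications $\mathbf{1^0}$ and $\mathbf{2^0}$ above and the finite-sample form (\ref{eq:main}).

\section{A lower bound for an arbitrary functional}
\label{sec:generic}

\subsection{Two classes}

Let $\bF,\cF\subset\mF$. All the objects introduced next may depend on $n$. Take $f_0\in\bF$, measurable functions $\Lambda_1,\ldots,\Lambda_M$ on $\cX$, and a probability measure $\bP$ on a Borel set $\bY\subset\bR$.

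\begin{assumption}
\label{ass:support}
The functions $\Lambda_m$ have pairwise disjoint supports, on which $f_0>0$, and $S_m:=\int\Lambda_m^2/f_0\,\rd\nu<\infty$.
\end{assumption}

In particular $\int|\Lambda_m|\rd\nu\leq\sqrt{S_m}$. For $y\in\bY^M$ define
$$
f_y=(1-\rho_y)f_0+\sum_{m=1}^My_m\Lambda_m,\qquad \rho_y=\sum_{m=1}^My_m\int\Lambda_m\rd\nu,
$$
and put
$$
\Xi_n=\prod_{m=1}^M\iint e^{nS_muv}\,\bP(\rd u)\bP(\rd v).
$$

\begin{assumption}
\label{ass:sign}
$\rho_y\geq0$ for all $y\in\bY^M$.
\end{assumption}

\begin{assumption}
\label{ass:good}
There are $\delta>0$ and a measurable set $\cY\subset\bY^M$ with $\varpi:=\bP^M(\cY)>0$ such that $f_y\in\cF$ and $|\Phi(f_y)-\Phi(f_0)|\geq\delta$ for all $y\in\cY$.
\end{assumption}

\begin{lemma}
\label{lem:generic}
Under Assumptions \ref{ass:support}--\ref{ass:good}, every estimator $\wP$ satisfies
$$
\cR_n[\wP,\cF]+\varpi^{-1}\sqrt{\Xi_n}\;\cR_n[\wP,\bF]\geq\delta.
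$$
\end{lemma}

\begin{theorem}
\label{th:generic}
Let $c\in(0,1)$ and $\alpha_n=\phi_n(\cF)/\phi_n^c(\bF)$. Suppose that Assumptions \ref{ass:support}--\ref{ass:good} hold for large $n$ with $\delta=2\psi_n$, and that
$$
\psi_n/\phi_n(\cF)\to\infty,\qquad\liminf_{n\to\infty}\varpi>0,\qquad\Xi_n=O(\alpha_n^2).
$$
Then
$$
\liminf_{n\to\infty}\inf_{\wP}\Big\{\phi_n^{-2c}(\bF)\,\cR_n^2[\wP,\bF]+\psi_n^{-2}\,\cR_n^2[\wP,\cF]\Big\}\geq4.
$$
\end{theorem}

\paragraph*{Proof of Theorem \ref{th:generic}}
After division by $\psi_n$, Lemma~\ref{lem:generic} reads
$$
\psi_n^{-1}\cR_n[\wP,\cF]+\varepsilon_n\,\phi_n^{-c}(\bF)\,\cR_n[\wP,\bF]\geq2,\qquad
\varepsilon_n=\frac{\sqrt{\Xi_n}}{\varpi\alpha_n}\cdot\frac{\phi_n(\cF)}{\psi_n}\to0.
$$
By the Cauchy--Schwarz inequality, the expression in braces is at least $4/(1+\varepsilon_n^2)$.
\epr

\begin{remark}
This contains Theorem 2 of CGL, whose constant is $107/(144e)$. Their Assumptions 1 and 2 give our Assumption~\ref{ass:support}. Their Assumptions 3 and 4 give our Assumption~\ref{ass:good} with $\varpi\geq229/231$, and the condition on $\psi_n$. Under their Assumption 5, either all $\Lambda_m$ have integral zero, or all $\Lambda_m$ and $y_m$ are nonnegative; either way $\rho_y\geq0$. Finally, their exponential moment condition includes $\Xi_n=o(\alpha_n^2)$. Its version with $2n$ in place of $n$ is not needed here, nor are the numerical restrictions in their Assumption 5.
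\end{remark}

\subsection{The adaptive rate for bounded isotropic classes}

Fix $b\in(0,\infty]$. Consider the parameters $\theta\in\Theta'\cup\Theta''$ with $q=\infty$, $\beta_1=\cdots=\beta_d<b$ and $r_1=\cdots=r_d$, and put $\psi_n(\theta)=(\sqrt{\ln n}/n)^{\mz(\theta)}$. A family $\mu_n(\theta)$ is \emph{admissible} if a single sequence of estimators has risk $O(\mu_n(\theta))$ on each of the corresponding classes $\cF_\vartheta$. For such a family let
$$
\Theta_-=\{\theta:\ \psi_n(\theta)/\mu_n(\theta)\to\infty\}.
$$

\begin{corollary}
\label{cor:rate}
Let $\theta\in\Theta_-$, and let $\theta'$ lie in the same regime, with $\mz(\theta')>\mz(\theta)$. Then
$$
\frac{\psi_n(\theta)}{\mu_n(\theta)}\cdot\frac{\psi_n(\theta')}{\mu_n(\theta')}\to0.
$$
In particular $\theta'\notin\Theta_-$, so within each regime $\Theta_-$ lies on one level curve of $\mz$.
\end{corollary}

\paragraph*{Proof of Corollary \ref{cor:rate}}
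Any two of the parameters considered in $\Theta''$ satisfy (II), because $\varrho=\frac{d}{\beta_1r_1}\wedge\frac{d}{\beta'_1r'_1}>1$. In $\Theta'$ we use (I). Inequality (\ref{eq:main}) with $\vartheta'=\vartheta$ and $t=1$ gives $1/\mu_n(\theta)=O(n^{\mz(\theta)})$. Fix $\alpha\in(\mz(\theta),\mz(\theta'))$. Since $\theta\in\Theta_-$, (\ref{eq:log}) gives $1/\mu_n(\theta')=O(n^\alpha)$. The product is therefore $O(n^{\alpha-\mz(\theta')}\sqrt{\ln n})$.
\epr

The set of such $\theta'$ has nonempty interior. These are the two properties which make $\psi_n(\cdot)$, when it is admissible, the adaptive rate in Theorem 5 of CGL. We have defined $\Theta_-$ by a limit, as it is used in their proof, rather than by an upper limit, and we have left out the endpoint $\beta_1=b$, as in \citet{CGL2}. Their abstract criteria for adaptive rates (Theorems 3 and 4) are not needed here and are not reproved.

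\section{Proofs of Lemma \ref{lem:generic} and Proposition \ref{prop:main}}
\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:generic}}

$\mathbf{1^0.}$ For $y\in\cY$ the function $f_y$ belongs to $\cF$, so it is a probability density. It vanishes wherever $f_0$ does. On $\{f_0>0\}$ write
$$
\ell_y:=f_y/f_0=1+\xi_y-\rho_y,\qquad \xi_y=\sum_{m=1}^My_m\Lambda_m/f_0.
$$
Under $f_0$ the variable $\xi_y$ has mean $\rho_y$. Since the supports of the $\Lambda_m$ are disjoint, for $y,z\in\cY$ we have
\begin{equation}
\label{eq:identity}
\int\ell_y\ell_zf_0\,\rd\nu=1+{\rm Cov}_{f_0}(\xi_y,\xi_z)=1+\sum_{m=1}^MS_my_mz_m-\rho_y\rho_z.
\end{equation}
The left-hand side is nonnegative. By Assumption~\ref{ass:sign}, the right-hand side is at most $\exp(\sum_mS_my_mz_m)$. Hence the mixture likelihood ratio
$$
Z=\varpi^{-1}\int_{\cY}\prod_{i=1}^n\ell_y(X_i)\,\bP^M(\rd y)
$$
satisfies
$$
\bE_{f_0}Z^2\leq\varpi^{-2}\int_{\cY}\int_{\cY}e^{n\sum_mS_my_mz_m}\,\bP^M(\rd y)\bP^M(\rd z)\leq\varpi^{-2}\,\Xi_n.
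$$

$\mathbf{2^0.}$ For $y\in\cY$ the triangle inequality gives
$$
\delta\leq\bE_{f_y}|\wP-\Phi(f_y)|+\bE_{f_y}|\wP-\Phi(f_0)|.
$$
The first term is at most $\cR_n[\wP,\cF]$. Averaging over $\cY$ and applying the Cauchy--Schwarz inequality, we obtain
$$
\delta\leq\cR_n[\wP,\cF]+\bE_{f_0}\big[Z\,|\wP-\Phi(f_0)|\big]
\leq\cR_n[\wP,\cF]+\varpi^{-1}\sqrt{\Xi_n}\;\cR_n[\wP,\bF].
$$
\epr

\subsection{Proof of Proposition \ref{prop:main}}

Fix two infinitely differentiable functions $U$ and $\Lambda$ on $\bR^d$. The first satisfies $0\leq U\leq1$, equals $1$ on $[0,2]^d$, and vanishes outside $[-1,3]^d$. The second is supported in $(0,1)^d$ and satisfies $|\Lambda|\leq1$, $\int\Lambda=0$ and $\Lambda\not\equiv0$. Fix also an integer $k$ larger than all $\beta_l$ and $\beta'_l$. Constants denoted by $C$ depend only on $U,\Lambda,k,\vartheta,\vartheta'$. Vectors are divided coordinatewise.

\smallskip

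$\mathbf{1^0.}$ \emph{Scales.} Define $V>0$ by
\begin{equation}
\label{eq:V}
V^{2-2/s-\tau(s)}=t/n^2,
\end{equation}
and set
$$
\sigma_l=V^{\frac1{\beta_l}(\frac1{r_l}-\frac1s)},\qquad
\sigma'_l=V^{\frac1{\beta'_l}(\frac1{r'_l}-\frac1s)},\qquad
v=\prod_{l=1}^d\sigma_l=V^{1-\tau(s)}.
$$
We claim that
\begin{equation}
\label{eq:two-facts}
\prod_{l=1}^d(\sigma_l\vee\sigma'_l)\leq V,\qquad
V^{1/p-1/s}\leq1\quad\text{for }p\in\{1,q,q',r_1,r'_1,\ldots,r_d,r'_d\}.
\end{equation}
Under (I) the exponent in (\ref{eq:V}) is $-\tau(1)\leq-1$, so $V\geq1$. Every listed $p$ is at least $s$, and all $\sigma_l,\sigma'_l$ are at most $1$. Under (II) the exponent is positive, so $V\leq1$. Every listed $p$ is at most $s$, and since $q'\leq q$ the product is at most $V^{\varrho}\leq V$. This proves (\ref{eq:two-facts}). From now on the two cases need not be distinguished.

By (\ref{eq:two-facts}) we can choose $h_l\geq\sigma_l\vee\sigma'_l$ with $\prod_lh_l=V$. The box $\prod_l[0,2h_l]$ contains $M=\prod_l\lfloor2h_l/\sigma_l\rfloor$ disjoint cells $x_m+\prod_l(0,\sigma_l)$. Since $h_l\geq\sigma_l$,
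\begin{equation}
\label{eq:M}
V\leq Mv\leq2^dV.
\end{equation}

$\mathbf{2^0.}$ \emph{Densities.} Let $A=\kappa V^{-1/s}$, where $0<\kappa\leq4^{-d}$ will be fixed in $\mathbf{3^0}$. For $y\in\{-1,1\}^M$ put
$$
g_0(x)=AU\big(x/\vec h\big),\qquad\Lambda_m(x)=A\Lambda\big((x-x_m)/\vec\sigma\big),\qquad
g_y=g_0+\sum_{m=1}^My_m\Lambda_m.
$$
As $g_0=A$ on every cell, $g_y\geq0$. Moreover $\int g_y=\int g_0\leq4^d\kappa V^{1-1/s}\leq1$ by (\ref{eq:two-facts}). We spread the missing mass over a large cube: for $H\geq1$ let
$$
w(x)=\frac{1-\int g_0}{\int U}\,H^{-d}U(x/H),\qquad f_0=g_0+w,\qquad f_y=g_y+w.
$$
Then $f_0$ and all $f_y$ are probability densities. The number $H$ is chosen last and may depend on $n$ and $t$.

\smallskip

$\mathbf{3^0.}$ \emph{Class constraints.} Let $|G|_\vartheta$ be the largest of the numbers
$$
\frac{\|G\|_q}{Q},\qquad\frac{\|G\|_{r_l}}{L_l}\ \ (\text{for } r_l>1),\qquad
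\sup_{u\neq0}\frac{\|\Delta^k_{u,l}G\|_{r_l}}{L_l|u|^{\beta_l}}\ \ (\text{for all } l).
$$
This is a norm. A density $f$ with $|f|_\vartheta\leq1$ belongs to $\cF_\vartheta$, because $\|f\|_1=1\leq L_l$ when $r_l=1$.

For smooth compactly supported $G$, the quantity $\|\Delta^k_{u,l}G\|_p$ is bounded both by $2^k\|G\|_p$ and by $|u|^k\|\partial_l^kG\|_p$. Use the first bound for $|u|\geq\sigma$ and the second for $|u|<\sigma$. For all $\sigma>0$ and $0<\gamma<k$ this gives
\begin{equation}
\label{eq:difference}
\|\Delta^k_{u,l}G\|_p\leq2^k|u/\sigma|^{\gamma}\big(\|G\|_p+\sigma^k\|\partial_l^kG\|_p\big).
\end{equation}

The cells are disjoint and $h_l\geq\sigma_l$, so $|g_y|+\sigma_l^k|\partial_l^kg_y|\leq CA$. Since $g_y$ vanishes outside a box of volume $4^dV$,
$$
\|g_y\|_p+\sigma_l^k\|\partial_l^kg_y\|_p\leq C\kappa V^{1/p-1/s},\qquad1\leq p\leq\infty.
$$
By (\ref{eq:two-facts}), the norms $\|g_y\|_q$ and $\|g_y\|_{r_l}$ are at most $C\kappa$. By (\ref{eq:difference}) and the definition of $\sigma_l$,
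$$
\|\Delta^k_{u,l}g_y\|_{r_l}\leq C\kappa V^{1/r_l-1/s}\sigma_l^{-\beta_l}|u|^{\beta_l}=C\kappa|u|^{\beta_l}.
$$
Thus $|g_y|_\vartheta\leq C\kappa$. As $h_l\geq\sigma'_l$, the same computation with primed parameters gives $|g_0|_{\vartheta'}\leq C\kappa$. We fix $\kappa$, independently of $n$ and $t$, so that both bounds are at most $1/2$.

Next, $\|w\|_p+H^k\|\partial_l^kw\|_p\leq CH^{-d(1-1/p)}$. Together with (\ref{eq:difference}) for $\sigma=H$, this shows that $|w|_\vartheta$, $|w|_{\vartheta'}$ and $\|w\|_2$ tend to zero as $H\to\infty$. Hence, for all large $H$,
$$
f_0\in\cF_{\vartheta'},\qquad f_y\in\cF_\vartheta,\quad\forall y\in\{-1,1\}^M.
$$

$\mathbf{4^0.}$ \emph{Separation.} The functions $g_0,\Lambda_1,\ldots,\Lambda_M$ are orthogonal, since the cells are disjoint, $g_0$ is constant on each of them, and $\int\Lambda=0$. By (\ref{eq:M}),
$$
\|g_0\|_2^2=A^2V\|U\|_2^2,\qquad\|g_y\|_2^2\geq A^2V\big(\|U\|_2^2+\|\Lambda\|_2^2\big).
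$$
Let $2c_0=(\|U\|_2^2+\|\Lambda\|_2^2)^{1/2}-\|U\|_2>0$, and take $H$ so large that also $\|w\|_2\leq c_0A\sqrt V$. Since $f_y\geq g_y\geq0$,
$$
\|f_y\|_2-\|f_0\|_2\geq\|g_y\|_2-\|g_0\|_2-\|w\|_2\geq c_0A\sqrt V=:\delta.
$$
By (\ref{eq:V}) and (\ref{eq:exponent}), $\delta=c_0\kappa V^{1/2-1/s}=c_0\kappa(\sqrt t/n)^{\mz_s}$.

\smallskip

$\mathbf{5^0.}$ \emph{Conclusion.} Apply Lemma~\ref{lem:generic} with $\cF=\cF_\vartheta$, $\bF=\cF_{\vartheta'}$, the uniform law $\bP$ on $\bY=\{-1,1\}$, and $\cY=\bY^M$. Here $\rho_y=0$ and $\varpi=1$. As $f_0\geq A$ on the cells, $S_m\leq Av$. Using $\cosh x\leq e^{x^2/2}$, then (\ref{eq:M}) and (\ref{eq:V}), we get
$$
\ln\Xi_n=\sum_{m=1}^M\ln\cosh(nS_m)\leq\tfrac12n^2A^2Mv^2\leq2^{d-1}\kappa^2n^2V^{2-2/s-\tau(s)}=2^{d-1}\kappa^2t\leq t.
$$
The lemma yields (\ref{eq:main}) with $c_1=c_0\kappa$.
\epr

\section{Appendix}

The following upper bound is used only to pass from Corollary~\ref{cor:log} to Theorem~\ref{th:main}, and in Remark~\ref{rem:compare}. Its proof is the usual bias--variance computation for a $U$-statistic; compare \citet{GN} and \citet{GLb}.

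\begin{lemma}
\label{lem:upper}
Let $0<b\leq d$. There are estimators $\wN_n$, depending only on $b$ and $d$, such that $\cR_n[\wN_n,\cF_\vartheta]=O(n^{-b/(b+d)})$ whenever $\min_l\beta_l\geq b$, $\vec r\in\{1,\infty\}^d$ and $q\vee\max_lr_l=\infty$.
\end{lemma}

\paragraph*{Proof of Lemma \ref{lem:upper}}
Let $n\geq2$ and $h=n^{-2/(b+d)}$. There is $B=B(\vartheta)\geq1$ such that $\|f\|_\infty\leq B$ for all $f\in\cF_\vartheta$. Write $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}\rd x$. By Plancherel's theorem, for $0\leq u\leq h$,
$$
\int(1-\cos2\pi u\xi_l)^{k_l}|\widehat f(\xi)|^2\rd\xi=2^{-k_l}\|\Delta^{k_l}_{u,l}f\|_2^2
\leq2^{-k_l}\|\Delta^{k_l}_{u,l}f\|_1\|\Delta^{k_l}_{u,l}f\|_\infty\leq BL_lh^b.
$$
By Jensen's inequality, the mean of $u\mapsto(1-\cos2\pi u\xi_l)^{k_l}$ over a period is at least $1$. If $|\xi_l|\geq1/h$, whole periods fill at least half of $[0,h]$. Averaging over $u\in[0,h]$ and summing over $l$, we find
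$$
D:=\int_{\bR^d\setminus[-1/h,1/h]^d}|\widehat f|^2\leq2Bh^b\sum_{l=1}^dL_l.
$$
Let $K(x)=\prod_l\sin(2\pi x_l/h)/(\pi x_l)$, so that $\widehat K$ is the indicator of $[-1/h,1/h]^d$. Set
$$
T=\binom n2^{-1}\sum_{i<j}K(X_i-X_j),\qquad\wN_n=\sqrt{T\vee0}.
$$
Then $\bE_fT=\|f\|_2^2-D$. The variance formula for $U$-statistics, the bound $\|K*f\|_2\leq\|f\|_2$ and Young's inequality give
$$
{\rm Var}_f\,T\leq\frac4n\int(K*f)^2f+\frac4{n^2}\int(K^2*f)f\leq\Big(\frac{4B}n+\frac{4(2/h)^d}{n^2}\Big)\|f\|_2^2.
$$
Finally, $\big|\wN_n-\|f\|_2\big|\leq\big|T-\|f\|_2^2\big|\big/\|f\|_2$ and $D\leq\|f\|_2^2$. Therefore, uniformly over $\cF_\vartheta$,
$$
\bE_f\big[\wN_n-\|f\|_2\big]^2\leq D+\frac{4B}n+\frac{4(2/h)^d}{n^2}=O\big(n^{-2b/(b+d)}\big).
$$
\epr

\end{document}
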